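\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mk}[1]{\mathfrak{#1}}
\newcommand{\vep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\con}{\subseteq}
\newcommand{\dz}[1]{\langle #1\rangle}

\begin{document}

\title[The convex hull of a Banach-Saks set: a short proof]{A short proof that convex hulls do not preserve the Banach-Saks property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J. Lopez-Abad, C. Ruiz and P. Tradacete showed that a Banach-Saks set can have a convex hull which is not
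Banach-Saks. Their example rests on the existence of a special family of finite sets, called a $T$-family. We
give a short proof of this existence theorem, with the same constants. Our family is defined by an inequality
on fractions with prime denominator, and its properties follow from a count of residues and the
Bolzano-Weierstrass theorem. No Ramsey theory is needed.
\end{abstract}

\maketitle

\section{Introduction}

Relative compactness in a Banach space passes from a set to its convex hull, both for the norm topology
(S.~Mazur) and for the weak topology (M.~Krein and V.~\v{S}mulian). Halfway between the two notions are the
Banach-Saks sets, those in which each sequence has a subsequence with norm-convergent arithmetic means. The
name recalls the theorem of S.~Banach and S.~Saks \cite{BS} that bounded subsets of $L_p$, $1<p<\infty$, are
of this kind. The first weakly-null sequence without such a subsequence was found by J.~Schreier \cite{Sch}.

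M.~Gonz\'alez and J.~Guti\'errez \cite{GG} asked whether this class of sets is also stable under convex
hulls, and showed that it is so inside the Schreier space. The general question was answered in the negative
by J.~Lopez-Abad, C.~Ruiz and P.~Tradacete \cite{LRT}. Their main result produces a partition of $\N$ into
finite blocks $I_n$, and a family $\mc F$ of finite sets with two competing features. On the one hand, the
members of $\mc F$ almost fill many blocks at once. On the other hand, each infinite set has an infinite
subset which no member of $\mc F$ meets in more than three points. In the Banach space defined by $\mc F$, the
second feature makes the unit basis a Banach-Saks set, while the first one makes its averages over the blocks
behave like Schreier's sequence.

In \cite{LRT} each block is a product of many copies of a probability space of P.~Erd\H{o}s and A.~Hajnal
\cite{EH}, and the bound of three points is reached through two Ramsey arguments and an intersection lemma. We
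are not aware of any other proof. The aim of this note is to obtain the same theorem with
$$I_n=\Big\{\frac1{p_n},\frac2{p_n},\dots,\frac{p_n-1}{p_n}\Big\},\qquad p_n\text{ the $n^{\text{th}}$ prime}.$$
The family is then given by the single formula \eqref{family}. Its first feature holds because multiplication
permutes the non-zero residues modulo a prime, and the second one because bounded sequences of real numbers
have convergent subsequences.

We keep the general plan of \cite{LRT}: there is one member of $\mc F$ for each maximal Schreier set $u$, and
it is obtained by deleting from the blocks a small piece for each pair of elements of $u$. What is new is the
choice of the blocks and of the deleted pieces, and the compactness argument that this choice allows. Counting
over the multipliers modulo a prime is a standard device, familiar from the work of M.~Fredman, J.~Koml\'os and
E.~Szemer\'edi on hashing \cite{FKS} and of N.~Alon and D.~Kleitman on sum-free sets \cite{AK}.

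The note is organized as follows. Section~\ref{prelim} fixes the terminology. In Section~\ref{example} we state
the theorem, deduce the counterexample from it, and then prove it. None of the cited results is used in the
proofs.

\section{Notation and basic definitions}\label{prelim}

Our terminology is that of \cite{LRT}, and $\N=\{1,2,\dots\}$. A \emph{family} on a countable set $I$ is a set
$\mc F$ of finite subsets of $I$. It is \emph{pre-compact} if its closure in $2^I$ contains no infinite set.
Given an infinite $M\con I$, we say that $\mc F$ is \emph{$n$-large} in $M$ if each infinite $K\con M$
satisfies $\#(s\cap K)\ge n$ for some $s\in\mc F$, and \emph{large} in $M$ if this holds for all $n$. The
\emph{Schreier family} and the \emph{Schreier barrier},
$$\mc S:=\{u\con\N:\#u\le\min u\}\qquad\text{and}\qquad\mk S:=\{u\con\N:\#u=\min u\},$$
are both large in $\N$. Each member of $\mc S$ can be extended to a member of $\mk S$ by appending large
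integers.

\begin{defn}
A set $A$ in a Banach space is \emph{Banach-Saks} if each sequence in $A$ has a subsequence $(z_k)_k$ whose
means $\frac1N\sum_{k=1}^Nz_k$ converge in norm.
\end{defn}

\begin{defn}
For a family $\mc F$ on $\N$, the \emph{Schreier-like space} $X_{\mc F}$ is the completion of $c_{00}$ under
the norm
$$\Big\|\sum_ka_ke_k\Big\|_{\mc F}:=\max\Big\{\max_k|a_k|,\ \sup_{s\in\mc F}\sum_{k\in s}|a_k|\Big\},$$
where $(e_k)_k$ denotes the unit basis.
\end{defn}

In particular, the norm of the \emph{Schreier space} $X_{\mc S}$ is
$\|\sum_na_ne_n\|_{\mc S}=\sup_{u\in\mk S}\sum_{n\in u}|a_n|$.

\begin{defn}
Let $(I_n)_n$ be a partition of $I$ into non-empty finite sets. For a finite $s\con I$ and $0<\la\le1$ put
$$s[\la]:=\{n:\#(s\cap I_n)\ge\la\,\#I_n\},\qquad s[+]:=\{n:s\cap I_n\ne\emptyset\},$$
and for a family $\mc F$ on $I$ put $\mc G_\la(\mc F):=\{s[\la]:s\in\mc F\}$ and
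$\mc G_+(\mc F):=\{s[+]:s\in\mc F\}$. A pre-compact family $\mc F$ is a \emph{$T$-family} if it is large in no
infinite subset of $I$, although $\mc G_\la(\mc F)$ is large in $\N$ for some such partition and some $\la$.
\end{defn}

Finally, $\dz t$ stands for the distance from the real number $t$ to the nearest integer. It depends only on
$t$ modulo $1$, and it satisfies $\dz t\le|t|$ and $\dz{t\pm t'}\le\dz t+\dz{t'}$.

\section{A Banach-Saks set with non-Banach-Saks convex hull}\label{example}

The following is the main result of \cite{LRT} (Theorem 4.6 in the arXiv version).

\begin{thm}\label{main}
For each $0<\vep<1$ there are a partition $(I_n)_n$ of $\N$ into finite sets and a pre-compact family $\mc F$
on $\N$ with these properties:
\begin{enumerate}
\item[(a)] $\mc F$ is $4$-large in no infinite set. That is, each infinite $M\con\N$ has an infinite subset
$K$ such that $\#(s\cap K)\le3$ for all $s\in\mc F$.
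\item[(b)] $\mc G_{1-\vep}(\mc F)=\mc G_+(\mc F)=\mk S$.
\item[(c)] Each $s\in\mc F$ contains the whole of the first block $I_n$ that it meets.\footnote{In the arXiv
version of \cite{LRT} this item has ``$s\in\mc G_+(\mc F)$'', a misprint for ``$s\in\mc F$''.}
\end{enumerate}
In particular, $\mc F$ is a $T$-family.
\end{thm}

The passage to Banach spaces is the one in \cite{LRT}. We give it directly from the definitions.

\begin{cor}\label{cor}
Let $\vep$, $(I_n)_n$ and $\mc F$ be as in Theorem \ref{main}, and let
$y_n:=\frac1{\#I_n}\sum_{k\in I_n}e_k\in X_{\mc F}$.
\begin{enumerate}
\item[(a)] Each subsequence of $(e_k)_k$ has a subsequence $3$-equivalent to the unit basis of $c_0$.
\item[(b)] For every finitely supported sequence of scalars $(a_n)_n$,
$$(1-\vep)\Big\|\sum_na_ne_n\Big\|_{\mc S}\le\Big\|\sum_na_ny_n\Big\|_{\mc F}\le\Big\|\sum_na_ne_n\Big\|_{\mc S}.$$
\item[(c)] The set $\{e_k\}_k$ is Banach-Saks in $X_{\mc F}$, and its convex hull is not.
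\end{enumerate}
\end{cor}

\begin{proof}
(a): For $K$ as in Theorem \ref{main} (a), the norm of $\sum_{k\in K}a_ke_k$ lies between $\max_{k\in K}|a_k|$
and $3\max_{k\in K}|a_k|$.

(b): Let $y:=\sum_na_ny_n$ and $s\in\mc F$. The moduli of the coordinates of $y$ in $s$ add up to
$\sum_n|a_n|\,\#(s\cap I_n)/\#I_n$, and
$$(1-\vep)\sum_{n\in s[1-\vep]}|a_n|\le\sum_n|a_n|\frac{\#(s\cap I_n)}{\#I_n}\le\sum_{n\in s[+]}|a_n|.$$
Now take the supremum over $s$, use Theorem \ref{main} (b), and note that
$\|y\|_\infty\le\|\sum_na_ne_n\|_{\mc S}$.

(c): A sequence in $\{e_k\}_k$ has either a constant subsequence or, by (a), a subsequence whose
$N^{\text{th}}$ mean has norm at most $3/N$ for all $N$. So $\{e_k\}_k$ is Banach-Saks. The vectors $y_n$ lie
in its convex hull. Let $\sigma_N$ be the $N^{\text{th}}$ mean of an arbitrary subsequence $(y_{n_k})_k$. For
$N<k\le2N$, the coefficient of $y_{n_k}$ in $\sigma_{2N}-\sigma_N$ is $1/(2N)$. Since
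$\{n_{N+1},\dots,n_{2N}\}\in\mc S$, part (b) gives $\|\sigma_{2N}-\sigma_N\|_{\mc F}\ge(1-\vep)/2$ for all $N$.
Hence $(\sigma_N)_N$ does not converge.
\end{proof}

We turn to the construction. Let $p_n$ be the $n^{\text{th}}$ prime, so that $p_n>n$, and let
$$I_n:=\{r/p_n:r=1,\dots,p_n-1\},\qquad I:=\bigcup_nI_n\con(0,1).$$
The sets $I_n$ are pairwise disjoint, because their elements are fractions in lowest terms. We work on $I$,
which becomes $\N$ when the blocks are listed one after another.

\begin{lemma}\label{count}
Let $h$ be an integer with $1\le h<p_n$, and let $\de>0$. Then at most $4\de\,\#I_n$ points $x\in I_n$ satisfy
$\dz{hx}<\de$.
\end{lemma}

\begin{proof}
Multiplication by $h$ permutes the non-zero residues modulo $p_n$, so we may take $h=1$. Each of the intervals
$(0,\de)$ and $(1-\de,1)$ contains at most $\de p_n$ points of $I_n$, and $2\de p_n\le4\de(p_n-1)$.
\end{proof}

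\begin{proof}[Proof of Theorem \ref{main}]
Consider the decreasing sequence $\de_m:=\vep/(2m^2)$. For $u\in\mk S$ let
\begin{equation}\label{family}
F(u):=\bigcup_{n\in u}\big\{x\in I_n:\ \dz{(j-i)x}\ge\de_{\min u}\text{ for all $i,j\in u$ with $i<j\le n$}\big\},
\end{equation}
and let $\mc F:=\{F(u):u\in\mk S\}$.

(b) and (c): Fix $u\in\mk S$ and $n\in u$, and put $m:=\min u=\#u$. At most $m^2/2$ pairs $i<j$ occur in
\eqref{family}, and they satisfy $1\le j-i<p_n$. By Lemma \ref{count},
$$\#\big(I_n\setminus F(u)\big)\le\frac{m^2}2\cdot4\de_m\,\#I_n=\vep\,\#I_n.$$
As $F(u)$ misses the blocks with index outside $u$, we get $F(u)[1-\vep]=F(u)[+]=u$, which is (b). When $n=m$
no pair occurs at all, so $I_m\con F(u)$, which is (c).

(a): Let $M\con I$ be infinite. The blocks being finite, we can pick $x_k\in M\cap I_{n_k}$ with
$n_1<n_2<\cdots$. By the Bolzano-Weierstrass theorem we may assume first that $(x_k)_k$ converges to some $x$,
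and then that the fractional parts of $(n_kx)_k$ converge to some $y$. Thus $|x_l-x|$ and $\dz{n_lx-y}$ tend to
$0$. Passing to a last subsequence, whose terms are chosen one at a time, we arrange that
\begin{equation}\label{fast}
n_k|x_l-x|<\frac{\de_{n_k}}3\quad\text{and}\quad\dz{n_lx-y}<\frac{\de_{n_k}}3\qquad\text{whenever }k<l.
\end{equation}
Let $K:=\{x_k\}_k$, and suppose that some $F(u)$ contains four points $x_a,x_b,x_c,x_d$, where $a<b<c<d$. Then
$n_a,n_b,n_c,n_d\in u$, and in particular $\min u\le n_a$. Writing
$$(n_c-n_b)x_d=(n_c-n_b)(x_d-x)+(n_cx-y)-(n_bx-y)$$
and applying \eqref{fast} to the three terms, we obtain
$$\dz{(n_c-n_b)x_d}<\frac{\de_{n_c}}3+\frac{\de_{n_a}}3+\frac{\de_{n_a}}3\le\de_{n_a}\le\de_{\min u}.$$
By \eqref{family} with $(i,j,n)=(n_b,n_c,n_d)$, this says that $x_d\notin F(u)$, a contradiction.

Finally, if an infinite set $M$ belonged to the closure of $\mc F$, then any four of its points would lie in a
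common member of $\mc F$, against (a). So $\mc F$ is pre-compact.
\end{proof}

\begin{rem}
The sets $\{x:\dz{(j-i)x}\ge\de\}$ play the part of the Erd\H{o}s-Hajnal sets
$\{a\in\{1,\dots,r\}^n:a_i\ne a_j\}$ used in \cite{LRT}. There, a separate copy of $\{1,\dots,r\}^n$ is reserved
for each value of $\min u$ and for each pair of \emph{positions} in $u$, and these data must afterwards be made
constant by Ramsey's theorem. In \eqref{family} the one number $x$ serves all pairs, positions do not appear,
and $\min u$ enters only through a monotone threshold. This is why nothing has to be made constant. It also
reduces the size of $I_n$ from at least $2^{n\binom{n-1}3}$ to $p_n-1$, independently of $\vep$.
\end{rem}

\begin{rem}
The reflexive counterexamples in \cite[Section 4.1]{LRT} are built from an arbitrary family as in
Theorem~\ref{main}, so the family \eqref{family} can be used for them as well.
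\end{rem}

\begin{thebibliography}{9}

\bibitem{AK} N. Alon and D. J. Kleitman, \emph{Sum-free subsets}, A tribute to Paul Erd\H{o}s, Cambridge Univ.
Press, Cambridge, 1990, pp.~13--26.

\bibitem{BS} S. Banach and S. Saks, \emph{Sur la convergence forte dans les champs $L^p$}, Studia Math.
\textbf{2} (1930), 51--57.

\bibitem{EH} P. Erd\H{o}s and A. Hajnal, \emph{Some remarks on set theory. IX. Combinatorial problems in measure
theory and set theory}, Michigan Math. J. \textbf{11} (1964), 107--127.

\bibitem{FKS} M. L. Fredman, J. Koml\'os and E. Szemer\'edi, \emph{Storing a sparse table with $O(1)$ worst case
access time}, J. Assoc. Comput. Mach. \textbf{31} (1984), 538--544.

\bibitem{GG} M. Gonz\'alez and J. M. Guti\'errez, \emph{Polynomials on Schreier's space}, Rocky Mountain J.
Math. \textbf{30} (2000), 571--585.

\bibitem{LRT} J. Lopez-Abad, C. Ruiz and P. Tradacete, \emph{The convex hull of a Banach-Saks set}, J. Funct.
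Anal. \textbf{266} (2014), 2251--2280; arXiv:1209.4851.

\bibitem{Sch} J. Schreier, \emph{Ein Gegenbeispiel zur Theorie der schwachen Konvergenz}, Studia Math.
\textbf{2} (1930), 58--62.

\end{thebibliography}

\end{document}
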